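# An operator Hilbert space that embeds in no space with the operator approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an operator space, isometric to $\ell_2$, that is not completely isomorphic to a subspace of any operator space with the operator approximation property. We also construct a Hilbertian space without this property that is completely complemented in a reduced group $C^*$-algebra, and corresponding examples in noncommutative $L_p$ for every $p\ne2$.

## Introduction and Preliminaries

Enflo [E] proved that a Banach space can fail the approximation property, and Szankowski [S1] found such spaces inside $\ell_p$, $1\le p<2$. This defect can always be removed by enlarging the space. Every separable Banach space embeds in $C[0,1]$, and every separable reflexive space embeds in a reflexive space with a basis [Z].

Effros and Ruan [ER] introduced the operator approximation property, or OAP. Arias [A] adapted Szankowski's method to show that an operator space isometric to $\ell_2$ can fail it. His example lies in an $\ell_2$-sum of row spaces, which has the OAP. Oikhberg and Ricard [OR] then found a Hilbertian space all of whose infinite dimensional subspaces fail the OAP. Liu and Ruan [LR, Theorem 4.5] deduced that their space embeds in no space with a completely bounded basis or frame. That result concerns uniformly bounded approximations, while the OAP imposes no bound.

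The space $B(\ell_2)$ embeds in no operator space with the OAP, but the reason comes from Banach space theory: it fails the approximation property [S2], and it is complemented in every operator superspace. Theorem 1 shows that a Hilbert space can behave in the same way. Thus the operator space structure alone can produce a failure of the OAP that no enlargement removes.

The published version of [A] also contains Hilbertian subspaces of noncommutative $L_p$-spaces without the OAP. Theorem 5 gives examples that are completely complemented, for all $p\neq2$ at once. Groups whose $L_p$-spaces fail the OAP were found by Lafforgue and de la Salle [LS]. The new point here is that the failure takes place on a complemented Hilbert space.

Several ideas come from earlier work. The telescoping traces are Enflo's. Their comparison through a matrix of small norm follows [LS]. Finite chains of traces in matrix algebras occur in [S2] and [HX]. The inequality in Lemma 3 is modelled on those of Haagerup–Pisier [HP] and Buchholz [B]; see [M] and [O] for related results on cube complexes.

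We refer to [P2] for operator spaces. We write $R$ for the row space, $E_{st}$ for matrix units, $\mathrm{tr}$ for the normalized trace of a matrix algebra, and $\lambda$ for the left regular representation of a group. An operator space $W$ has the OAP if, for every $u\in K(\ell_2)\otimes_{\min}W$ and $\varepsilon>0$, there is a bounded finite rank map $Q:W\to W$ with $\|u-(I\otimes Q)u\|<\varepsilon$. By Wittstock's theorem, a completely bounded map into a matrix algebra extends to any operator superspace with the same cb-norm.

We need a version of Enflo's criterion that applies to superspaces. Let $V$ be an operator space and let $J_1,J_2,\dots$ be disjoint nonempty finite sets. Let $e_j\in V$, $j\in\bigcup_nJ_n$, tend weakly to zero, and let $u_n\in M_{N_n}(V)$ for $n\ge2$. For each $m$, let $\iota_m$ be a map from $V$ into an operator space $Y_m$. Let $\varphi_j^m$, $j\in J_1\cup\dots\cup J_m$, be functionals on $Y_m$ of norm at most one. For a linear map $\Phi:V\to Y_m$ and $n\le m$, put
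$$\beta_n^m(\Phi)=\frac1{|J_n|}\sum_{j\in J_n}\varphi_j^m(\Phi e_j).$$

**Criterion.** *Suppose that*

(i) *$\sup_m\|\iota_m\|_{cb}<\infty$ and $|\beta_m^m(\iota_m)|\ge\frac12$ for all $m$,*

(ii) *$|\beta_n^m(\Phi)-\beta_{n-1}^m(\Phi)|\le\|(I\otimes\Phi)u_n\|$ for all bounded $\Phi$ and $2\le n\le m$, and*

(iii) *$\sum_n\|u_n\|<\infty$.*

*Then $V$ fails the OAP. If the $Y_m$ are matrix algebras, then $V$ is not completely isomorphic to a subspace of any operator space with the OAP.*

To see this, let $\kappa:V\to W$ be a completely isomorphic embedding into a space with the OAP. For the first assertion take $W=V$ and $\kappa=I$. In both cases there are maps $\tilde\iota_m:W\to Y_m$ with $\tilde\iota_m\kappa=\iota_m$ and $C=\sup_m\|\tilde\iota_m\|_{cb}<\infty$.

By (iii) there are summable $\gamma_n>0$ with $\|u_n\|/\gamma_n\to0$. The block diagonal matrix with blocks $\kappa e_j$, $j\in J_1$, and $\gamma_n^{-1}(I\otimes\kappa)u_n$, $n\ge2$, belongs to $K(\ell_2)\otimes_{\min}W$. Apply the OAP to it, with $\varepsilon$ so small that $C\varepsilon(1+\sum\gamma_n)\le\frac14$. For the resulting $Q$, put $\Phi_m=\tilde\iota_m(I-Q)\kappa$. Then
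$$|\beta_1^m(\Phi_m)|\le C\varepsilon,\qquad \|(I\otimes\Phi_m)u_n\|\le C\varepsilon\gamma_n,$$
so (ii) gives $|\beta_m^m(\Phi_m)|\le\frac14$. On the other hand, (i) gives
$$|\beta_m^m(\Phi_m)|\ge\tfrac12-C\max_{j\in J_m}\|Q\kappa e_j\|.$$
The maximum tends to zero because $Q$ has finite rank and the $e_j$ tend weakly to zero. This is a contradiction.

## The Construction

Let $S_n,T_n$, $n\ge1$, be pairwise disjoint sets with $|S_n|=|T_n|=N_n=9^{n+4}$. Let $A_n$ and $B_n$ be disjoint subsets of $S_n\times T_n$ which, as bipartite graphs, are regular of degrees $a_n\le b_n$. Let $\theta_n:B_n\to A_{n+1}$ be bijections. We will choose these objects in Lemma 2. Define an $S_n\times T_n$ matrix by
$$x_n=\frac1{b_n}1_{B_n}-\frac1{a_n}1_{A_n}.$$

For $1\le m\le\infty$, let $\Gamma_m$ be the group generated by the elements of $S_n\cup T_n$, $n\le m$, with the relations
$$st^{-1}=s't'^{-1}\quad\text{whenever }(s,t)\in B_n,\ (s',t')=\theta_n(s,t),\ n<m.$$
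Put $J_n=B_n$, and let $H$ be the Hilbert space with orthonormal basis $\{e_j:j\in\bigcup_nJ_n\}$. For $j=(s,t)\in J_n$ and $n\le m$, write $g_j=st^{-1}\in\Gamma_m$. For finite $m$, define $\rho_m:H\to\mathbb C\Gamma_m$ by $\rho_me_j=g_j$ if $j\in J_1\cup\dots\cup J_m$, and $\rho_me_j=0$ otherwise.

For each finite $m$ we will choose a unitary representation $\pi_m:\Gamma_m\to M_{D_m}$ and a projection $p_m\in M_{D_m}$ with $\mathrm{tr}(p_m)\ge\frac34$, so that
$$\iota_m(\xi)=p_m\,\pi_m(\rho_m\xi)\,p_m$$
satisfies $\|\iota_m\|\le22$. Identify $H$ with $R$, and let $Z$ be $H$ with the operator space structure given by the isometry
$$\xi\longmapsto\Bigl(\xi,\ \bigl(\tfrac1{22}\iota_m\xi\bigr)_m\Bigr)\in R\oplus_\infty\Bigl(\bigoplus_mM_{D_m}\Bigr)_\infty.$$

**Theorem 1.** *These choices can be made so that $Z$, which is isometric to $\ell_2$, is not completely isomorphic to a subspace of any operator space with the OAP.*

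In particular, no $C^*$-algebra containing $Z$ has the OAP.

We apply the criterion with $Y_m=M_{D_m}$ and $\varphi_j^m(y)=\mathrm{tr}(y\,\pi_m(g_j)^*)$. For $n\ge2$, let $[s,t]=(s,t)$ if $(s,t)\in B_n$, and let $[s,t]=\theta_{n-1}^{-1}(s,t)$ if $(s,t)\in A_n$. Put
$$u_n=\sum_{(s,t)\in A_n\cup B_n}x_n(s,t)\,E_{st}\otimes e_{[s,t]}\in M_{N_n}(Z).$$
If $2\le n\le m$, the relations say that $g_{[s,t]}=st^{-1}$ in $\Gamma_m$. For such $n$ and $m$ we use the unitaries
$$U=\sum_{s\in S_n}E_{ss}\otimes\pi_m(s),\qquad U'=\sum_{t\in T_n}E_{tt}\otimes\pi_m(t).$$

**Condition (i).** By the definition of $Z$, $\|\iota_m\|_{cb}\le22$. Any two projections satisfy $\mathrm{tr}(pq)\ge\mathrm{tr}\,p+\mathrm{tr}\,q-1$. Hence
$$\varphi_j^m(\iota_me_j)=\mathrm{tr}\bigl(p_m\,\pi_m(g_j)p_m\pi_m(g_j)^*\bigr)\ge\tfrac12,$$
and so $\beta_m^m(\iota_m)\ge\frac12$.

**Condition (ii).** The functional $\omega$ on $M_{N_n}$ with $\omega(E_{st})=1/N_n$ for all $s,t$ has norm one. Since $|J_n|=N_nb_n$ and $|J_{n-1}|=N_na_n$,
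$$(\omega\otimes\mathrm{tr})\bigl(U^*\,(I\otimes\Phi)(u_n)\,U'\bigr)
=\frac1{N_n}\sum_{s,t}x_n(s,t)\,\mathrm{tr}\bigl(\Phi(e_{[s,t]})\,\pi_m(st^{-1})^*\bigr)
=\beta_n^m(\Phi)-\beta_{n-1}^m(\Phi).$$
This proves (ii).

**Condition (iii).** Here we make the choices. The first lemma supplies the graphs. Its alternative (4) is needed only in the last section.

**Lemma 2.** *One can choose $A_n$, $B_n$ and $\theta_n$ so that*

(1) *if two distinct pairs in $B_n$ share a coordinate, then their images under $\theta_n$ share no coordinate, and*

(2) *$\|x_n\|\le16\sqrt{n/a_n}$.*

*In addition, one can arrange either of the following:*

(3) *for every $n$, $a_n=3^{n-1}$ and the graph $A_n\cup B_n$ has no cycle of length four;*

(4) *for every $n$, $a_n=N_n/243$.*

Let $\Lambda_m=\{st^{-1}:(s,t)\in S_n\times T_n,\ n\le m\}\subset\Gamma_m$. For $f=\sum_gc_g\otimes g\in M_k\otimes\mathbb C\Gamma_m$, let $K_n(f)$ be the block matrix $[c_{st^{-1}}]_{s\in S_n,\,t\in T_n}$, and put
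$$|||f|||=\max\Bigl\{\Bigl\|\sum_{g\in\Lambda_m}c_gc_g^*\Bigr\|^{1/2},\ \Bigl\|\sum_{g\in\Lambda_m}c_g^*c_g\Bigr\|^{1/2},\ \sup_{n\le m}\|K_n(f)\|\Bigr\}.$$

**Lemma 3.** *Assume (1) of Lemma 2, and let $1\le m\le\infty$.*

(a) *Two distinct pairs in $\bigcup_{n\le m}S_n\times T_n$ give the same element of $\Lambda_m$ only if they form one of the defining relations.*

(b) *For every $f$, $|||f|||\le\|\lambda(f)\|$. If $f$ is supported on $\Lambda_m$, then $\|\lambda(f)\|\le10\,|||f|||$.*

(c) *If (3) of Lemma 2 holds and $m$ is finite, then $\Gamma_m$ is residually finite.*

By (a), the $g_j$ are distinct, and the map $(s,t)\mapsto st^{-1}$ is injective on each $S_n\times T_n$. So for scalar $f$ supported on $\Lambda_m$ we have $\|K_n(f)\|\le\|f\|_2$, and (b) gives
$$\|\lambda(f)\|\le10\|f\|_2.\tag{$*$}$$

**Lemma 4.** *Let $\Gamma$ be a countable residually finite group. For $i=1,\dots,l$, let $f_i\in M_{k_i}\otimes\mathbb C\Gamma$ and $r_i>\|\lambda(f_i)\|$. Then there are a unitary representation $\pi:\Gamma\to M_D$ and a projection $p\in M_D$ with $\mathrm{tr}(p)\ge\frac34$ such that*
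$$\|(1\otimes p)\,\pi(f_i)\,(1\otimes p)\|\le r_i\qquad(i=1,\dots,l).$$

Choose the graphs to satisfy (1), (2) and (3) of Lemma 2, and fix a finite $m$. The delicate term is $u_{m+1}$, half of which is removed by $\rho_m$:
$$f=(I\otimes\rho_m)u_{m+1}=-\frac1{a_{m+1}}\sum_{j\in B_m}E_{\theta_m(j)}\otimes g_j.$$
It is small because the relations given by $\theta_m$ have not been imposed in $\Gamma_m$. Indeed, the first two terms in $|||f|||$ equal $a_{m+1}^{-1/2}$. By Lemma 3(a), $K_n(f)=0$ for $n<m$, and
$$K_m(f)=-\frac1{a_{m+1}}\sum_{j\in B_m}E_j\otimes E_{\theta_m(j)}.$$
By (1) of Lemma 2, this scalar matrix has at most one nonzero entry in each row and in each column. Its norm is therefore $1/a_{m+1}$, and Lemma 3(b) gives $\|\lambda(f)\|\le10\,a_{m+1}^{-1/2}$.

Apply Lemma 4 to $f$, with bound $11\,a_{m+1}^{-1/2}$, and to the elements $\rho_m\xi$, with bound $11$. Here $\xi$ runs through a finite $\frac12$-net in the unit sphere of $\mathrm{span}\{e_j:j\in J_1\cup\dots\cup J_m\}$. This is allowed by $(*)$ and Lemma 3(c). We obtain $\pi_m$ and $p_m$ such that
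$$\|\iota_m\|\le22,\qquad\|(I\otimes\iota_m)u_{m+1}\|\le11\,a_{m+1}^{-1/2}.$$

For $n>m+1$ we have $(I\otimes\iota_m)u_n=0$. For $2\le n\le m$,
$$(I\otimes\pi_m\rho_m)u_n=U(x_n\otimes1)U'^*,$$
so $\|(I\otimes\iota_m)u_n\|\le\|x_n\|$. Finally, the norm of $u_n$ in $M_{N_n}(R)$ is $(a_n^{-1}+b_n^{-1})^{1/2}$. Together these estimates give
$$\|u_n\|_{M_{N_n}(Z)}\le2\sqrt{n/3^{n-1}},$$
which is summable. Theorem 1 now follows from the three lemmas.

**Proof of Lemma 2.** Let $\mathbb F$ be the field with $3^{n+4}$ elements, and identify $S_n$ and $T_n$ with copies of the additive group $G=\mathbb F^2$. For (3), let $\Sigma_n=\{(z,z^2):z\in\mathbb F\}$. For (4), let $\Sigma_n=G$. Put
$$a_n=|\Sigma_n|/243,\qquad b_n=9a_{n+1}.$$
Then $b_n=|\Sigma_n|/9$ in the first case and $b_n=|\Sigma_n|/3$ in the second. Choose disjoint subsets $\Sigma',\Sigma''$ of $\Sigma_n$, of sizes $a_n$ and $b_n$, uniformly at random. Let
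$$A_n=\{(s,t):s-t\in\Sigma'\},\qquad B_n=\{(s,t):s-t\in\Sigma''\}.$$

The singular values of $x_n$ are the numbers $|\mathrm{avg}_{\Sigma''}\chi-\mathrm{avg}_{\Sigma'}\chi|$, where $\chi$ runs over the characters of $G$. Both averages have expectation $\mathrm{avg}_{\Sigma_n}\chi$. By Hoeffding's inequality for sampling without replacement [H], the mean of a sample of $r$ numbers from $[-1,1]$ deviates from its expectation by more than $\delta$ with probability at most $2e^{-r\delta^2/2}$.

Apply this with $\delta^2=6(n+4)/a_n$ to the real and imaginary parts of all the averages. The total probability of a deviation is at most $8(9/e^3)^{n+4}<1$. So for some choice, $\|x_n\|\le2\sqrt2\,\delta\le16\sqrt{n/a_n}$.

In the first case, a nonzero difference $(z-w,z^2-w^2)$ determines $z$ and $w$, because the characteristic is odd. Hence $A_n\cup B_n$ has no cycle of length four.

It remains to find $\theta_n$. The sets $B_n$ and $A_{n+1}$ both have $N_nb_n$ elements. Make each into a graph by joining two pairs when they share a coordinate. The maximal degrees are less than $2b_n$ and $2a_{n+1}$. Sauer and Spencer [SS] proved that two graphs on $\nu$ vertices, with maximal degrees $\Delta$ and $\Delta'$, admit a bijection of their vertices carrying no edge to an edge whenever $2\Delta\Delta'<\nu$. This applies because $8a_{n+1}<N_n$, and it gives (1). $\square$

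**Proof of Lemma 3.** The presentation complex of $\Gamma_m$ has one vertex, one loop for each generator, and one square with boundary word $st^{-1}t's'^{-1}$ for each relation. At two opposite corners of this square both edges point inward; their labels are $\{s,t\}$ and $\{s',t'\}$. At the other two corners both edges point outward; their labels are $\{s,s'\}$ and $\{t,t'\}$.

The link of the vertex is therefore a disjoint union of two graphs. The inward corners give subgraphs of the $A_n\cup B_n$. They have no repeated edges, since $A_n\cap B_n=\emptyset$. The outward corners join $S_n$ to $S_{n+1}$ and $T_n$ to $T_{n+1}$. They have no repeated edges by (1) of Lemma 2. Both graphs are bipartite, so every cycle in the link has length at least four.

By the link condition [BH, Chapter II.5], the universal cover is a CAT(0) square complex. Its one-skeleton is the Cayley graph of $\Gamma_m$, in which $g$ is joined to $gx$ for each generator $x$. It is a simplicial median graph in which every cycle of length four bounds a square [C].

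Call the distance from $g$ to the identity its height $h(g)$. Adjacent vertices have heights differing by one. We need three facts.

- **(F1)** Two distinct vertices $v,w$ of equal height that have a common neighbor have exactly one common lower neighbor. It is the median of $1,v,w$.
- **(F2)** A vertex has at most two lower neighbors. By (F1), any two of them span a square with that vertex, so three would give a triangle in the link.
- **(F3)** Suppose $vs=wt$ with $(s,t)\in S_n\times T_n$. Any other common neighbor of $v$ and $w$ is the opposite inward corner of a square. So it equals $vs'=wt'$, where $(s,t)$ and $(s',t')$ form a defining relation.

(a) Suppose $st^{-1}=s't'^{-1}=g$ for distinct pairs. Then $s$ and $s'$ are distinct common neighbors of $1$ and $g$, and (F3) applies.

(b) Passing to the right regular representation, we see that $\|\lambda(f)\|$ is the norm of the matrix $F(v,w)=c_{v^{-1}w}$ indexed by $\Gamma_m$. One row and one column of $F$ bound the first two terms of $|||f|||$. The matrix $K_n(f)$ is the submatrix with rows $s^{-1}$ and columns $t^{-1}$. Thus $|||f|||\le\|\lambda(f)\|$.

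Now let $f$ be supported on $\Lambda_m$. If $F(v,w)\ne0$, then $v$ and $w$ are at distance two. Write $F=F_++F_0+F_-$ according as $h(w)-h(v)$ is $2$, $0$ or $-2$.

By (F2), each column of $F_+$ has at most four nonzero entries. So $F_+$ splits into four matrices with at most one nonzero entry in each column. For each such matrix $L$, the product $LL^*$ is diagonal, with entries at most $\sum c_gc_g^*$. Hence $\|F_+\|\le4|||f|||$. The same argument with rows gives $\|F_-\|\le4|||f|||$.

Let $S=\bigcup_{n\le m}S_n$, and define $L_S:\ell_2(\Gamma_m)\to\ell_2(\Gamma_m\times S)$ by
$$L_S\,\delta_v=\sum_{s\in S,\ h(vs)<h(v)}\delta_{(vs,\,s)}.$$
These vectors have disjoint supports, so $\|L_S\|\le\sqrt2$ by (F2). Define $L_T$ in the same way from the $T_n$. We claim that
$$F_0=(L_S\otimes1)^*\Bigl(I\otimes\bigoplus_nK_n(f)\Bigr)(L_T\otimes1).$$
The $(v,w)$ entry on the right is the sum of $c_{st^{-1}}$ over all pairs $(s,t)\in\bigcup_nS_n\times T_n$ for which $vs=wt$ is lower than $v$ and $w$. Such a pair can exist only if $h(v)=h(w)$ and $v^{-1}w\in\Lambda_m$. In that case there is exactly one, by (F1) and (F3), and it contributes $c_{v^{-1}w}$. This proves the claim. Hence $\|F_0\|\le2|||f|||$, and (b) follows.

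(c) Replace each square by a rhombus in the hyperbolic plane, with angle $\pi/3$ at the inward corners and $\pi/2$ at the outward corners. Such a rhombus is made of four triangles with angles $\pi/6,\pi/4,\pi/2$.

By (3) of Lemma 2, a cycle of inward corners in the link has at least six edges. A cycle of outward corners has at least four. Every cycle in the link thus has length at least $2\pi$. The finite complex is locally CAT$(-1)$, and $\Gamma_m$ is hyperbolic.

Agol [Ag, Theorem 1.1] proved that a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually special. By Haglund and Wise [HW], a subgroup of finite index then embeds in a right-angled Artin group. Hence $\Gamma_m$ is residually finite. $\square$

**Proof of Lemma 4.** Take a decreasing sequence of normal subgroups of finite index with trivial intersection. Let $\pi^\nu:\Gamma\to M_{D(\nu)}$ be the regular representations of the quotients. Their normalized traces converge pointwise to the canonical trace of $\Gamma$.

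The spectral distributions of $\pi^\nu(f_i)^*\pi^\nu(f_i)$ have uniformly bounded supports, and they converge in moments to that of $\lambda(f_i)^*\lambda(f_i)$. So the spectral projection $q_i$ corresponding to $[r_i^2,\infty)$ has rank $o(D(\nu))$.

Each vector in the range of $q_i$ has $k_i$ coordinates in $\mathbb C^{D(\nu)}$. The span of all these coordinates, for all $i$, has dimension at most $\sum_ik_i\,\mathrm{rank}\,q_i$. Let $p$ be the projection onto its orthogonal complement. Then $q_i(1\otimes p)=0$, so $\|\pi^\nu(f_i)(1\otimes p)\|\le r_i$. Also $\mathrm{tr}(p)\ge\frac34$ when $\nu$ is large. $\square$

## A Complemented Example

Now choose the graphs to satisfy (1), (2) and (4) of Lemma 2, and write $\Gamma=\Gamma_\infty$ and $\Lambda=\Lambda_\infty$. Let $\tau$ be the canonical trace on the group von Neumann algebra. For $1\le p<\infty$, let $L_p$ be the associated noncommutative $L_p$-space, with its natural operator space structure [P1]. For $p=\infty$, we let $L_p$ stand for $C_r^*(\Gamma)$. Let $X_p$ be the closed span of $\lambda(\Lambda)$ in $L_p$.

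**Theorem 5.** *For $1\le p\le\infty$, the space $X_p$ is isomorphic to $\ell_2$ and is the range of a projection on $L_p$ of cb-norm at most $10$. If $p\ne2$, then $X_p$ fails the OAP. Moreover, $X_\infty$ is completely isomorphic to a subspace of $K(\ell_2)$.*

By $(*)$, $\|f\|_\infty\le10\|f\|_2$ on the span of $\lambda(\Lambda)$. Since $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, all the $L_p$-norms are equivalent on this span.

By Lemma 3(b), the Fourier multiplier $1_\Lambda$ has cb-norm at most $10$ on $C_r^*(\Gamma)$. The same bound holds on every $L_p$, by duality and interpolation. Lemma 3(b) also shows that $f\mapsto(c,c,(K_n(f))_n)$, where $c=(c_g)_{g\in\Lambda}$, is a completely isomorphic embedding of $X_\infty$ into the direct sum of the row space, the column space and $(\bigoplus_nM_{N_n})_{c_0}$. This sum is a subspace of $K(\ell_2)$.

Let $p\neq2$. We apply the criterion with $V=X_p$, $Y_m=L_p$, $\iota_m$ the inclusion, $e_j=\lambda(g_j)$ and $\varphi_j^m(y)=\tau(y\,\lambda(g_j)^*)$. The traces do not depend on $m$, and we call them $\beta_n$.

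**Condition (i).** The inclusion is completely isometric, and $\beta_n(\iota_m)=1$.

**Condition (ii).** For a scalar $S_n\times T_n$ matrix $y$, put
$$\hat y=\sum_{s,t}y(s,t)\,E_{st}\otimes\lambda(st^{-1}).$$
This is $y\otimes1$ multiplied on both sides by diagonal unitaries. Its norm in $S_p^{N_n}[L_p]$ is therefore the Schatten norm $\|y\|_p$.

Let $o_n$ be the matrix with all entries $1/N_n$. All its Schatten norms equal one. Take $(y,z)=(x_n,o_n)$ if $p>2$, and $(y,z)=(o_n,x_n)$ if $p<2$. Let $p'$ be the conjugate exponent and $\mathrm{Tr}$ the unnormalized trace. For $\Phi:X_p\to L_p$, Hölder's inequality gives
$$|\beta_n(\Phi)-\beta_{n-1}(\Phi)|=\bigl|(\mathrm{Tr}\otimes\tau)\bigl((I\otimes\Phi)(\hat y)\,\hat z^*\bigr)\bigr|\le\|z\|_{p'}\,\|(I\otimes\Phi)\hat y\|_{S_p^{N_n}[L_p]}.$$

By [P1, Theorem 1.5], the norm of an element of $S_p^N[V]$ is the infimum of $\|\alpha\|_{2p}\|v\|_{M_N(V)}\|\alpha'\|_{2p}$ over its factorizations $\alpha v\alpha'$ with scalar $\alpha,\alpha'$. So we can write $\hat y=\alpha v\alpha'$, with $\|\alpha\|_{2p}=\|\alpha'\|_{2p}=1$ and $\|v\|_{M_{N_n}(X_p)}\le2\|y\|_p$. If $p=\infty$, take $v=\hat y$. The same formula gives
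$$\|(I\otimes\Phi)\hat y\|_{S_p^{N_n}[L_p]}\le\|(I\otimes\Phi)v\|_{M_{N_n}(L_p)}.$$
Thus (ii) holds with $u_n=\|z\|_{p'}\,v$.

**Condition (iii).** Let $r=\max(p,p')>2$. By (2) and (4) of Lemma 2,
$$\|u_n\|\le2\|x_n\|_r\le2N_n^{1/r}\|x_n\|\le500\sqrt n\;N_n^{1/r-1/2}.$$
This is summable, and Theorem 5 is proved. $\square$
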